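\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{emp}[lemma]{}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\HH}{\mathcal H}
\newcommand{\Oh}{\mathcal O}
\newcommand{\tQ}{\mathsf Q}
\newcommand{\tE}{\mathsf E}
\newcommand{\tM}{\mathsf M}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\dashto}{\dashrightarrow}
\newcommand{\de}{\delta}
\newcommand{\ze}{\zeta}

\begin{document}

\title{Classification of canonical Fano 3-folds birational to\\
hypersurfaces in the 95 families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine exactly which quasismooth members of the 95
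families of Fano 3-fold weighted hypersurfaces are birational to no
other Fano 3-fold with canonical singularities. No generality is
assumed. For a general member of each of the 95 families we go on to
find all the Fano 3-folds with canonical singularities birational to
it, of any Picard number. There are finitely many, and each is again a
hypersurface with the weights and degree of one of the 95 families. The
constructions are explicit substitutions in the anticanonical ring. The
exclusions use a multiplicity bound along curves, a local analysis at
the quotient singularities, and intersection theory on an anticanonical
K3 surface.
\end{abstract}

\section{Introduction}

Let $X=\{F=0\}\subset\PP(1,a_1,a_2,a_3,a_4)_{x,y,z,t,w}$ be a
quasismooth hypersurface of degree $d=\sum a_i$ in one of the 95
families of Reid and Fletcher. Corti, Pukhlikov and Reid \cite{CPR} for
general $X$, and Cheltsov and Park \cite{CP17} for every $X$, proved
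that $X$ is the only Mori fibre space in its birational class. One can
ask in the same way for the K3 fibrations, the elliptic fibrations and
the Fano 3-folds with canonical singularities in that class. Following
work of Cheltsov on the smooth families \cite{Ch00,Ch03}, Ryder answered
all three questions for a general member of family~75, and stated the
answers for families 34, 88 and 90 \cite[Theorems 1.1--1.4]{Ry06}.

The first two questions have since been settled for general members of
all the families \cite{CP09,Ch07}. Recently Cheltsov and Tschinkel
\cite{CT26} excluded elliptic fibrations for every quasismooth member of
families 75, 84, 87 and 93. This paper is about the third question,
which is part~(c) of Ryder's theorems. The only complete answers to it
that we know of concern the smooth families 1 and~3, the four families
of \cite{Ry06}, and family~5, which according to \cite{Ry06} is treated
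in Ryder's unpublished thesis. For us a Fano 3-fold may have any Picard
number and need not be $\QQ$-factorial.

\begin{thm}\label{thm:unique}
Let $X$ be any quasismooth member of family $N$ of the 95. The following
are equivalent.
\begin{itemize}
\item[(a)] Every birational map from $X$ to a Fano 3-fold with canonical
singularities is an isomorphism.
\item[(b)] Every Fano 3-fold with canonical singularities birational to
$X$ is isomorphic to $X$.
\item[(c)] $N$ is one of the 33 numbers
\begin{gather*}
1,\ 3,\ 11,\ 14,\ 19,\ 22,\ 28,\ 34,\ 37,\ 39,\ 49,\ 52,\ 53,\ 57,\ 59,\ 64,\ 66,\\
70,\ 72,\ 73,\ 75,\ 78,\ 81,\ 84,\ 86,\ 87,\ 88,\ 89,\ 90,\ 92,\ 93,\ 94,\ 95,
\end{gather*}
and $F$ contains the monomial $z^3t$ if $N=49$, and $z^4t$ if $N=64$.
\end{itemize}
\end{thm}

For general members of the other 62 families we find all the models.

\begin{thm}\label{thm:list}
Let $X$ be a general member of a family $N$ not listed in
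Theorem~\ref{thm:unique}. Up to isomorphism, only finitely many Fano
3-folds $Z\not\simeq X$ with canonical singularities are birational to
$X$. Each is an anticanonically embedded hypersurface with the weights
and degree of some family $N'$ of the 95, and is obtained from $X$ by
one or two of the substitutions of Propositions~\ref{prop:subst}
and~\ref{prop:ell}. The numbers $N'$ that occur are exactly those in
Table~\ref{table}.
\end{thm}

\begin{table}[t]
\[\small
\begin{array}{r|l|l||r|l|l}
N&\text{points}&N'&N&\text{points}&N'\\ \hline
2&\tQ_2&3&42&2\tQ_5&72\\
4&3\tQ_2&6,14&43&\tQ_9(3)&52,73\\
5&\tQ_2,\tQ_3(2^*)&6,10,14&44&\tE_6,\tQ_7&64,89\\
6&2\tQ_2&14&45&\tQ_8&57\\
7&4\tE_2,\tQ_3&11,34&46&\tQ_{10}(2,4,5,8,11)&50,53,67,70,82,88\\
8&\tQ_4(2)&10,14&47&\tM_5,\tQ_8(2)&54,62,71,82,88\\
9&3\tQ_3&15,34&48&\tQ_9(2)&55,72\\
10&\tM_3&14&50&\tM_7(3)&53,70\\
12&\tQ_3,\tQ_4(2^*)&15,21,34&51&\tM_6&70\\
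13&\tQ_3,\tQ_5(2^*)&15,29,34&54&\tQ_9(2)&71,88\\
15&2\tQ_3&34&55&\tM_7&72\\
16&\tQ_5(2)&21,34&56&\tQ_{11}(2,5)&63,72,89\\
17&3\tQ_4&30,53&58&\tQ_7,\tQ_{10}(2^*)&68,80,90\\
18&\tQ_5&22&60&\tQ_9&75\\
20&\tE_3,\tQ_4,\tQ_5(2^*)&30,35,53,70&61&\tE_7,\tQ_9&78,94\\
21&\tM_4&34&62&\tM_5,\tM_7&71,82,88\\
23&\tE_4,\tQ_5&37,72&63&\tM_8&72\\
24&\tQ_7(2,5)&29,34,53&65&\tQ_{11}(2)&77,89\\
25&\tQ_4,\tQ_7(2^*,3)&30,41,50,53,70&67&\tM_9(3,5)&70,82,88\\
26&\tQ_6(2)&35,53&68&2\tQ_7&90\\
27&3\tQ_5&42,72&69&\tQ_{11}&81\\
29&\tM_5&34&71&\tM_8&88\\
30&2\tQ_4&53&74&\tQ_{13}(2)&80,90\\
31&\tQ_5,\tQ_6(2^*)&41,51,70&76&\tE_8,\tQ_{11}&86,95\\
32&\tQ_7&37&77&\tM_9&89\\
33&\tQ_5,\tQ_7(2^*)&42,55,72&79&\tQ_{14}(2)&85,92\\
35&\tM_5&53&80&\tM_{10}&90\\
36&\tE_4,\tQ_7(2)&51,70,88&82&\tM_5&88\\
38&\tQ_5,\tQ_8(2^*)&42,63,72&83&\tM_{11}&90\\
40&\tE_5,\tQ_7&57,90&85&\tM_{11}&92\\
41&2\tQ_5&70&91&\tM_{13}&94
\end{array}
\]
\caption{The families $N'$ of the other canonical Fano models of a
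general member of family~$N$. The middle column is explained
in~\ref{emp:table}.}\label{table}
\end{table}

For example, the substitution $(z,t,w)\mapsto(y^3z,y^7t,y^{11}w)$, in
suitable coordinates, transforms a general $X_{21}\subset\PP(1,1,3,7,10)$
into a hypersurface $Z_{42}\subset\PP(1,1,6,14,21)$ with canonical
singularities.

Many of the models are not new. The midpoints of the quadratic and
elliptic involutions of \cite[\S4]{CPR} are among them, and \cite{Ry06}
reports further examples from Ryder's thesis. Monomial maps between
weighted K3 surfaces, of the kind in the example, were found by
Kobayashi and Mase \cite{KoMa}. The main content of
Theorem~\ref{thm:list} is that the list is complete.

\subsection*{Outline of paper}

We construct the models in \S\ref{sec:constr}, restrict the valuations
that can define one in \S\ref{sec:excl}, and deduce the two theorems in
\S\ref{sec:class}. To state the technical result of \S\ref{sec:excl} we
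need some notation.

\begin{emp}\textbf{Models and valuations.}
A \emph{model} of $X$ is a Fano 3-fold $Z$ with canonical singularities
together with a birational map $\Phi\colon X\dashto Z$. For a variety
$V$ birational to $X$, we regard $R(V)=\bigoplus H^0(V,-mK_V)$ as a ring
of rational anticanonical forms on $X$. If $v$ is a divisorial
valuation, $\de_v(s)$ denotes the order of the form $s$ along $v$,
computed on a variety where $v$ is a divisor. Thus
\[ \de_v(s)=v(\operatorname{div}_V s)-m\,a(v,V)
   \qquad\text{for } s\in R(V)_m, \]
where $a(v,V)$ is the discrepancy. We call a model \emph{untwisted} if
$R(Z)\subset R(X)$, and then we put
\[ \Sigma(Z)=\{v \text{ exceptional over } X \mid a(v,Z)=0\}. \]
Every model becomes untwisted after composing with a birational selfmap
of $X$, and an untwisted model is determined by the finite set
$\Sigma(Z)$; see Lemma~\ref{lem:basic}.
\end{emp}

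\begin{emp}\textbf{The valuations $v_i$.}
Let $X$ be general and let $P$ be a singular point of index $r$. Three
of the coordinates, $x,\ze_1,\ze_2$, of degrees $1$ and $b_1\le b_2$,
are local orbifold coordinates at $P$; if there is a choice, we take
those of least degree. We have $r\mid b_1+b_2$. For $i>0$ not divisible
by $r$, let $l$ be the residue of $ib_1$ modulo $r$. Give
$x,\ze_1,\ze_2$ the \emph{weights} $i,l,r-l$, and let $v_i=v_i(P)$ be
the valuation of the weighted blowup $\frac1r(i,l,r-l)$. It has
discrepancy $i/r$, and
\[ \de_{v_i}(x)=0,\qquad \de_{v_i}(\ze_k)=-\lfloor ib_k/r\rfloor. \]
The valuation $v_1$ is that of the Kawamata blowup.
\end{emp}

\begin{emp}\label{emp:table}\textbf{Reading the table.}
Each point $P$ in Table~\ref{table} can be moved to the coordinate point
of a variable $\xi$ of degree $r$. Then $F=\xi^m\eta+\cdots$, where the
fifth coordinate $\eta$ has degree $c$. We change $\eta$ so that no
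other term of $F$ is divisible by $\xi^m$. Note that
$\de_{v_i}(\xi)=-i$. There are three types of point; the subscript in
the table is $r$, and a coefficient counts the points.
\begin{itemize}
\item Type $\tQ$: here $m=2$, $(b_1,b_2)=(a,b)$ and $r=a+b$.
\item Type $\tE$: here $m=3$, $(b_1,b_2)=(a,e)$, $r=a+b$, $c=2b$ and
$e=a+2b$.
\item Type $\tM$: either $m=3$, $(b_1,b_2)=(a,3a+2c)$ and $r=2a+c$, or
$P$ is the point $\frac15(1,2,3)$ of family 47, 62 or 82, where $c=1$.
\end{itemize}
The set $I(P)$ consists of $1$ and the numbers in brackets after $P$.
For a point not in the table, $I(P)=\emptyset$. The starred index $2^*$
occurs at the points of type $\tQ$ with $b=a+c$. In that case the
coordinate point of $\ze_2$ is the other point of type $\tQ$, which we
call $P'$.
\end{emp}

\begin{thm}\label{thm:aux}
Let $X$ be general in one of the families of Table~\ref{table}, and let
$Z$ be an untwisted model. Then every element of $\Sigma(Z)$ is $v_i(P)$
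for some singular point $P$ and some $i\in I(P)$.
\end{thm}

\subsection*{What is special about general members?}

On a general $X$ the surface $\{x=0\}$ is a quasismooth K3 surface whose
coordinate curves are irreducible. This reduces most exclusions to one
inequality, Lemma~\ref{lem:K3}. On special members the curves can break
up and the tangent monomials can change. Families 49 and 64 show that
new models then do appear, so Table~\ref{table} cannot describe all
quasismooth members. For a special $X$ we decide whether another model
exists, but we do not list the models.

\subsection*{Conventions and assumptions}

\begin{emp}
We work over $\CC$, with the terminology of \cite{KM}. The families are
numbered as in \cite{Fl00,CPR}, where their weights and singularities
are listed. We write $A=-K_X$, and $B=-K_Y$ on a blowup $Y$ of $X$;
pullbacks are not indicated. Nonzero coefficients of monomials are
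usually omitted. A few steps are finite arithmetic checks on the list of
families. In each case we state the test and list the cases that survive
it.
\end{emp}

\begin{emp}\label{emp:rigid}
We use the following results of \cite{CP17}. Any Mori fibre space
birational to a quasismooth $X$ is isomorphic to $X$. Moreover $X$ is
superrigid if it belongs to one of the 33 families of
Theorem~\ref{thm:unique}, or to one of the 17 families of
Table~\ref{table} having only points of type~$\tM$. For these $X$ every
birational selfmap is biregular, and $(X,\frac1n\HH)$ is canonical for
every mobile system $\HH\subset|nA|$.
\end{emp}

\begin{emp}\label{emp:general}
For general $X$ the surface $S=\{x=0\}$ is quasismooth with Du Val
singularities, so $(X,S)$ is canonical. For $h\in\{y,z,t,w\}$ the curve
$\{x=h=0\}\cap X$ is reduced and irreducible. Indeed, in each family the
monomials of degree $d$ in any three of $y,z,t,w$ have no common factor,
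and either their exponents are not collinear or there are just two of
them. So Bertini's theorem applies.
\end{emp}

\section{Constructions}\label{sec:constr}

\subsection{Hypersurface models}

Let $V=\{F=0\}$ be $X$ or one of the hypersurfaces constructed below.
Suppose that the coordinate point $P$ of $\xi$ is a quasismooth singular
point of $V$, with $F=\xi^m\eta+\cdots$. Let $v$ be the valuation of a
weighted blowup in the three remaining coordinates, and put $\de=\de_v$.
Among the terms of $F$ not involving $\eta$, let $F_0$ be the sum of
those of least weight. Then $\de(\xi^m\eta)=\de(F_0)$, and all other
terms of $F$ have larger $\de$.

\begin{lemma}\label{lem:initial}
If $\xi\nmid F_0$, then every homogeneous $s\in R(V)$ is represented by
a polynomial all of whose monomials have $\de\ge\de(s)$.
\end{lemma}

\begin{proof}
In the graded ring of $\de$, the initial forms of $\xi$ and of the three
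local coordinates are algebraically independent. The relations among the
initial forms of all five coordinates therefore form a prime ideal of
height one. It contains the irreducible polynomial $\xi^m\eta+F_0$, so
it is generated by it. If the least value of $\de$ on the monomials of a
representative of $s$ is less than $\de(s)$, we can thus raise it by
subtracting a multiple of $F$.
\end{proof}

For the rest of this subsection $X$ is general.

\begin{prop}\label{prop:subst}
Suppose that the local coordinates at $P\in V$ are $x,\ze_1,\ze_2$, that
$v=v_i$, and that one of the following holds:
\begin{itemize}
\item[(a)] $i=1$ and $F=\xi^2\eta+\xi f+g$, with $f,g$ not involving
$\xi$;
\item[(b)] $F_0$ has weight $ic+r$, where $c=\deg\eta$, and
$\xi\nmid F_0$.
\end{itemize}
Then the subring $\{\de\ge0\}$ of $R(V)$ is generated by
\begin{equation}\label{eq:gens}
x,\quad \eta,\quad \eta^{\lfloor ib_1/r\rfloor}\ze_1,\quad
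\eta^{\lfloor ib_2/r\rfloor}\ze_2,\quad \eta^i\xi,
\end{equation}
with the single relation $F'=\eta^{mi-1}F$. If the degrees of these
generators are the weights of one of the 95 families, then $V'=\{F'=0\}$
is an untwisted model and the subring is $R(V')$.
\end{prop}

\begin{proof}
In case (b) we have $\de(\eta)=1$. The monomials with $\de\ge0$ are
exactly the monomials in \eqref{eq:gens}, so Lemma~\ref{lem:initial}
gives the generators. Written in them, $F'$ is a polynomial not
divisible by $\eta$, hence irreducible. The subring is normal because
$R(V)$ is.

Case (a) is the construction of \cite[\S4]{CPR}. Put $u=\xi\eta$, so
that $F'=u^2+uf+\eta g$. The ring $R'$ generated by \eqref{eq:gens}
agrees with $R(V)$ after inverting $\eta$. It is normal, since $\eta$
does not divide both $f$ and $g$. The minimal primes over $\eta$ are
$(\eta,u+f)$ and $(\eta,u)$. The first is the centre of $\de$, because
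$\de$ is positive on $\eta$ and on $u+f=-g/\xi$, while $x,\ze_1,\ze_2$
have independent residues. If the second is different from the first,
its local ring contains $\xi=-g/(u+f)$, and so all of $R(V)$. Hence
$R'=\{\de\ge0\}$.

In both cases $b_1+b_2=(m-1)r$, so the three exponents of $\eta$ in the
last three generators add up to $mi-1$. It follows that the form
\[ dx\wedge d\eta\wedge d\ze_1\wedge d\ze_2\big/(\partial F/\partial\xi) \]
on the affine cone over $V$ equals the corresponding form for $V'$. By
adjunction $-K_{V'}=\Oh(1)$, and our subring is $R(V')$. The map
$V\dashto V'$ is an isomorphism where $\eta\ne0$, so it does not
contract $S$. For any $v'$ exceptional over $V'$ we therefore have
\[ a(v',V')\ge-\de_{v'}(x)=a(v',X,S)\ge0, \]
and $V'$ has canonical singularities.
\end{proof}

\begin{emp}\label{emp:apply}
On $X$ itself, case (a) applies to $i=1$ at every point of type $\tQ$.
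Case (b) applies to the other unstarred $i\in I(P)$ at points of type
$\tQ$, and to every $i\in I(P)$ at points of type $\tM$. To see this,
note that all monomials of degree $d$ not involving $\eta$ have weight
congruent to $ic$ modulo $r$. For these $i$, the ones of weight at most
$ic$ are divisible by $\xi^m$, so they do not occur in $F$. A term of
weight $ic+r$ not involving $\xi$ is
\begin{itemize}
\item for type $\tQ$: $\ze_2^3$ if $i=2,5,8,11$, $\ze_1^5$ if $i=3$, and
$\ze_1^7$ if $i=4$;
\item for type $\tM$: $t^3$ in family 47, and $w^2$ otherwise.
\end{itemize}
In each case the degrees of \eqref{eq:gens} are the weights of a family
$N'$ shown in Table~\ref{table}.
\end{emp}

\begin{lemma}\label{lem:nef}
Let $P$ be a point in Table~\ref{table}, other than the index 5 point of
family 47, 62 or 82. Let $Y\to X$ be either the Kawamata blowup of $P$,
or, if $2\in I(P)$, that blowup followed by the Kawamata blowup of the
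point of index $b$ on its exceptional divisor, which extracts $v_2$.
Then $B$ is nef and big. For a single blowup of type $\tQ$ or $\tE$ we
have $B^3=2/(abc)$ or $1/(2abe)$ respectively. Otherwise
$B^3=1/(ac(a+c))$.
\end{lemma}

\begin{proof}
The Kawamata blowup of $\frac1r(1,l,r-l)$ lowers the anticanonical
degree by $1/(rl(r-l))$, which gives the values of $B^3$. On the
exceptional divisors $\de(x)=\de(\ze_1)=0$. So the transform $S_Y$ of
$S$ lies in $|B|$, and the section $\ze_1$ of $aB$ cuts on $S_Y$ just
the transform $C$ of the irreducible curve $\{x=\ze_1=0\}$. As
$BC=aB^3>0$, the divisor $B$ is nef on $S_Y$, hence on $Y$.
\end{proof}

The next model is the midpoint of an elliptic involution of
\cite[\S4]{CPR}. We include a short derivation.

\begin{prop}\label{prop:ell}
At a point of type $\tE$, the subring $\{\de_{v_1}\ge0\}$ of $R(X)$ is
the anticanonical ring of a model $Z_{6e}\subset\PP(1,a,2b,2e,3e)$.
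\end{prop}

\begin{proof}
By Lemma~\ref{lem:nef}, this subring is the anticanonical ring of a
model. Write $\ze=\ze_2$ and $\de=\de_{v_1}$. After a change of $\xi$ we
have
\[ F=\xi u+q_4\ze+q_5,\qquad
   u=\ze^2+p\xi\ze+\eta\xi^2+q_1\ze+q_2\xi+q_3, \]
with $p,q_j\in R_0=\CC[x,\ze_1,\eta]$. Put
$u'=u\ze-q_4(p\ze+\eta\xi)$. We have $\de(\xi)=\de(\ze)=-1$, while $\de$
vanishes on $R_0\setminus0$. The identities
\[ \xi u=-q_4\ze-q_5,\qquad
   \xi u'=-q_4(u-q_1\ze-q_2\xi-q_3)-q_5\ze \]
show that $\de(u),\de(u')\ge0$.

Over the fraction field of $R_0$, the equation $F=0$ defines a smooth
plane cubic. It has two closed points at infinity. One has degree two
and corresponds to $\de$. The other, $O$, is rational and corresponds to
the Kawamata blowup of the coordinate point of $\ze$. The local
coordinates there are $x,\ze_1,\eta$, so the leading term at $O$ of any
$s\in R(X)$ is $q\ze^k$ with $q\in R_0$. If $\de(s)\ge0$ then $O$ is the
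only possible pole of $s$, so $k=0$ or $k\ge2$. Since $u$ and $u'$ have
leading terms $\ze^2$ and $\ze^3$, induction on $k$ shows that the $u^j$
and $u^ju'$ form a basis of $\{\de\ge0\}$ over $R_0$. The one relation
expresses $u'^2$ in this basis.
\end{proof}

\subsection{Arbitrary quasismooth members}

\begin{prop}\label{prop:exist}
If a quasismooth $X$ does not satisfy \ref{thm:unique}(c), then it has a
model $Z\not\simeq X$.
\end{prop}

\begin{proof}
We find a Kawamata blowup $Y\to X$ whose anticanonical model $Z$ is a
Fano 3-fold with canonical singularities. Then
$h^0(-mK_Z)=h^0(mB)<h^0(mA)$ for large divisible $m$, so
$Z\not\simeq X$. Note that $B$ is big as soon as $\de(s)>0$ for some
$s\in R(X)$, where $\de$ refers to the exceptional divisor.

Suppose that the family has a point of type $\tQ$ in the table. Then
either $d=2a_4+a_j$ for some $j\le3$, or $d=2a_4=4a_3$. By
quasismoothness $X$ has a singular point at which
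$F=\xi^2\eta+\xi f+g$. The three local coordinates have $\de=0$ and
finitely many common zeros on $X$, so $B$ is nef. Also $\de(\eta)>0$, so
$B$ is big, and the base point free theorem gives $Z$.

In the remaining cases $X$ is superrigid. At a point of type $\tM$ the
monomials of weight at most $c$ are still absorbed into $\eta$, as in
\ref{emp:apply}. So $\de(\eta)>0$, while the local coordinate of degree
one has $\de=0$. For the exceptional members of families 49 and 64, the
tangent monomial at the point of index 5 is $z^4x$ or $z^5x$. The other
monomials have weight at least 6, so $\de(x)>0$, while $\de(y)=0$.

Thus $B$ is big, and $\HH_Y=|nB|$ is mobile for divisible $n$. By
\ref{emp:rigid} the pair $(Y,\frac1n\HH_Y)$ is canonical. Let $Z$ be the
log canonical model of the klt pair $(Y,\frac{1+\varepsilon}n\HH_Y)$,
for small $\varepsilon>0$. Then $-K_Z$ is ample. The mobile pair
$(Z,\frac1n\HH_Z)$ is crepant to $(Y,\frac1n\HH_Y)$, so $Z$ has
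canonical singularities.
\end{proof}

\section{Absolute and conditional exclusions}\label{sec:excl}

Until \S\ref{subsec:general}, $X$ is any quasismooth member of the 95
families.

\begin{lemma}\label{lem:basic}
Every model becomes untwisted after composing $\Phi$ with a birational
selfmap of $X$. Let $Z$ be untwisted and put $\Sigma=\Sigma(Z)$. Let
$\HH$ be the transform on $X$ of a very ample system $|{-nK_Z}|$ with
$n\ge2$, and let $H\in\HH$ be general.
\begin{itemize}
\item[(a)] $R(Z)=\{s\in R(X)\mid\de_v(s)\ge0\text{ for all }
v\in\Sigma\}$. In particular $\Phi$ is an isomorphism if
$\Sigma=\emptyset$, and $Z\not\simeq X$ otherwise.
\item[(b)] Some nonzero homogeneous $s\in R(X)$ has $\de_v(s)>0$ for all
$v\in\Sigma$.
\item[(c)] $\HH\subset|nA|$ is mobile, $(X,\frac1nH)$ is canonical, and
its exceptional valuations of discrepancy zero are the elements of
$\Sigma$.
\item[(d)] Let $Y\to X$ extract only elements of $\Sigma$, with $Y$
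terminal and $\QQ$-factorial. Then $B$ is big. If $L$ is nef and big on
$Y$ then $LB^2>0$, and $LB^2>L\Gamma$ for every curve $\Gamma$ with
$\mult_\Gamma H_Y\ge n$.
\end{itemize}
\end{lemma}

\begin{proof}
For large divisible $m$, the least value of $\de_v$ on $R(Z)_m$ is
$-m\,a(v,Z)$. So $Z$ is untwisted if and only if $a(v,Z)=0$ for all
prime divisors $v$ of $X$. Run a minimal model program on a
$\QQ$-factorial terminalisation of $Z$. By \ref{emp:rigid} it ends with
a copy of $X$, and the resulting map $X\dashto Z$ is untwisted.

A form lies in $R(Z)$ if and only if $\de_v\ge0$ for all $v$ with
$a(v,Z)=0$. This gives the formula in (a). If $\Sigma\ne\emptyset$, then
$R(Z)$ has a smaller Hilbert function than $R(X)$. For (b), take a
section vanishing on the centres in $Z$ of the elements of $\Sigma$.
Part (c) follows from Bertini's theorem, because $(X,\frac1nH)$ and
$(Z,\frac1nH_Z)$ are crepant.

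In (d), the system $\HH_Y\subset|nB|$ defines a birational map. The
intersection of two general members contains the transform of a general
complete intersection curve of $Z$. This curve moves in a covering
family, so $L$ is positive on it. The intersection also contains
$\Gamma$ with multiplicity at least $n^2$.
\end{proof}

We keep this notation for the whole section. A \emph{centre} means the
centre of an element of $\Sigma$ that is exceptional over the variety in
question. We use the following standard facts on a terminal $W$ that
extracts only elements of $\Sigma$.
\begin{itemize}
\item If a curve is a centre, then $H_W$ has multiplicity $n$ along it,
and the valuation of its blowup lies in $\Sigma$.
\item If a smooth point is a centre, then $H_W$ has multiplicity greater
than $n$ there. The intersection of two general members of $\HH_W$ has
multiplicity at least $4n^2$ there (\cite{Co00}; see
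\cite[3.10]{Ry06}).
\item (Kawamata's lemma.) If a centre contains a terminal quotient
singularity, then the valuation of its Kawamata blowup lies in $\Sigma$
(\cite{Ka96}; see \cite[3.16, 3.17]{Ry06}).
\end{itemize}

\subsection{Curves}

One argument excludes all curves in all the families. It is a weighted
version of Pukhlikov's cone method \cite{Pu13}.

\begin{thm}\label{thm:curves}
For every irreducible curve $C\subset X$ and every nonzero
$s\in R(X)_m$ we have $\mult_C s\le m$. Consequently no curve of $X$ is
a centre.
\end{thm}

\begin{proof}
Write $x_0,\dots,x_4$ for the coordinates, with $a_0=1$, and put
$\mu=\mult_Cs$. Lift $C$ to the standard finite cover of the ambient
space by $\PP^4$, and normalise. We obtain a smooth curve $\widetilde C$,
an ample globally generated line bundle $\mathcal L$, and sections
$\varphi_j\in H^0(\mathcal L^{a_j})$ without common zeros that map
$\widetilde C$ onto $C$.

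Let $\Pi$ be the ruled surface compactifying the total space of
$\mathcal L$. Write $C_0=\{\sigma=0\}$ for its zero section and
$C_\infty=\{u=0\}$ for its section at infinity. For general
$\psi_j\in H^0(\mathcal L^{a_j-1})$ substitute
\[ x_j=u^{a_j-1}(\varphi_ju+\psi_j\sigma)\in H^0(\Pi,a_jC_0). \]
Then $F$ becomes $\sigma G$, and
$G|_{C_0}=\sum\psi_j\,\partial_jF(\varphi)$. Let $D$ be the divisor of
$G$ with any multiple of $C_\infty$ removed.

By quasismoothness the $\partial_jF(\varphi)$ have no common zero. So
$D$ meets $C_0$ in finitely many points, and these lie over smooth
points of the affine cone over $C$. Also
$DC_0=(d-1)\deg\mathcal L>0$. At any point outside $C_0\cup C_\infty$,
the values of the $x_j$ range over all of $\CC^5$ as $\psi$ varies. A
dimension count shows that for general $\psi$, the forms $F$ and $s$
have only finitely many common zeros there. Hence $s$ vanishes on no
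component of $D$.

At a smooth point of the cone over $C$, with ideal $\mathcal I$, we have
$s\in\mathcal I^\mu+(F)$. Therefore $s\in(\sigma^\mu,G)$ near each point
of $D\cap C_0$. Summing local intersection numbers gives
$m\,DC_0\ge\mu\,DC_0$, so $\mu\le m$.

The valuation $v$ of the blowup of $C$ thus has $\de_v\le0$ on $R(X)$.
By Lemma~\ref{lem:basic}(b), it is not in $\Sigma$.
\end{proof}

\subsection{Smooth points}

\begin{prop}\label{prop:smooth}
If $X$ is general, or belongs to one of the 33 families of
Theorem~\ref{thm:unique}, then no smooth point $O\in X$ is a centre.
\end{prop}

\begin{proof}
Suppose that $O$ is a centre, and let $H,H'\in\HH$ be general. In the 33
families we may assume that $F$ contains a power of $w$, so the
projection to $\PP(1,a_1,a_2,a_3)$ is finite. The binomials in
$x,y,z,t$ of degree at most $a_2a_3$ that vanish at $O$ then have
finitely many common zeros on $X$. Raise them to a common degree and
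intersect a general combination with $H\cdot H'$. This gives
\[ 4\le a_2a_3A^3=d/(a_1a_4). \]
The right side is at most 3 unless $X$ is a quartic. For a quartic
equality holds, which forces every component of $H\cdot H'$ to be a line
through $O$. Such lines do not cover $X$, a contradiction.

For general $X$ with $N\ge3$, the Smooth Points Theorem
\cite[3.7]{Ry06} says that no valuation centred at a smooth point has
nonpositive discrepancy for $(X,\frac1n\HH)$, whatever the mobile system
$\HH\subset|nA|$.

There remains a general $X_5\subset\PP(1,1,1,1,2)$, with $A^3=5/2<4$.
The linear forms vanishing at $O$ must then vanish on a curve
$\Lambda\subset X$, the line joining $O$ to the singular point. A
general member $T$ of this net is a quasismooth K3 surface, on which
$A\Lambda=1/2$ and $\Lambda^2=-3/2$. Write
$\frac1n\HH|_T=\mu\Lambda+\mathcal M$ with $\mathcal M$ mobile. Then
$\mu<1$ by Theorem~\ref{thm:curves}. By inversion of adjunction this
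pair on $T$ is not klt at $O$. Corti's inequality (\cite{Co00}; see
\cite[3.9]{Ry06}) now gives $\mathcal M^2\ge4(1-\mu)$. But
$\mathcal M^2=\frac12(1-\mu)(5+3\mu)<4(1-\mu)$.
\end{proof}

\subsection{Singular points in the 33 families}

Here $X$ satisfies \ref{thm:unique}(c). Let $Y\to X$ be the Kawamata
blowup of a point $P$ of type $\frac1r(1,l,r-l)$, with exceptional
divisor $E$ and $\de=\de_E$. Put $\rho=rl(r-l)A^3$. In these families
$\rho\le1$ always, that is, $B^3\le0$. If $P$ lies on an edge containing
a coordinate point of degree $r$, we move $P$ to that coordinate point.
The following tests are versions of those of \cite[\S5]{CPR} and
\cite{CP17}, with the equality cases allowed as in \cite{Ch07}.

\begin{lemma}\label{lem:tests}
The point $P$ is not a centre in either of the following cases.
\begin{itemize}
\item[(a)] Three coordinates vanishing at $P$ have finitely many common
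zeros on $X$, and the degree $k$ of each satisfies $\bar k\ge\rho k$,
where $\bar k\in\{1,\dots,r\}$ is the residue of $k$ modulo~$r$.
\item[(b)] $\de(x)=\de(y)=0$, the divisors of $x$ and $y$ on $Y$ have no
common curve in $E$, and $B\Gamma\le0$ for each of their common curves
$\Gamma$. The last condition is automatic if $\{x=y=0\}\cap X$ is
irreducible.
\end{itemize}
\end{lemma}

\begin{proof}
If $P$ is a centre, then $E\in\Sigma$ by Kawamata's lemma, and
Lemma~\ref{lem:basic}(d) applies to $Y$.

(a) A coordinate of degree $k$ vanishing at $P$ has order at least
$\bar k/r$ along $E$. So powers of the three coordinates are sections of
a multiple of $L=A-\frac\rho rE$, with no common curve outside $E$. As
$L|_E$ is ample, $L$ is nef. It is big because
$L=B+\frac{1-\rho}rE$. But $LB^2=0$, a contradiction.

(b) Let $T$ be a general member of the pencil
$\langle x^{a_1},y\rangle$ on $Y$. Then $x$ cuts on $T$ an effective
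divisor in the class $B|_T$, of nonpositive degree on each of its
components. So $B|_T$ is not big, and neither is $B$.
\end{proof}

\begin{thm}\label{thm:sing33}
If $X$ satisfies \ref{thm:unique}(c), then no singular point is a
centre.
\end{thm}

\begin{proof}
Three coordinates have finitely many common zeros on $X$ if $F$ contains
a monomial in the other two. Using only the monomials forced by
quasismoothness, test (a) excludes all the singular points in the 33
families except those with the sixteen values of $(N,r)$ below. For
instance, in family 75 it applies to the points of index $2,3,4,5$ with
the triples $(x,z,w)$, $(x,y,z)$, $(x,z,w)$, $(x,y,w)$.

\medskip\noindent
\emph{Cases $(53,3)$, $(57,4)$, $(66,6)$, $(70,2)$, $(70,4)$, $(81,6)$.}
In these five families the curve $\{x=y=0\}$ has the equation
\[ w^2+z^4w+t^3,\quad w^2+z^3w+zt^4,\quad w^3+z^3w+zt^3,\quad
   w^2+t^3+z^5t,\quad w^2+zt^4 \]
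respectively. All the coefficients are nonzero by quasismoothness, so
the curve is irreducible. Except in family 81, $x$ and $y$ are local
coordinates with $\de=0$. In family 81 we have $\eta=y$, and $F_0$
contains $zt^4$, of weight 4. So test (b) applies.

\medskip\noindent
\emph{Cases $(37,3)$, $(39,4)$, $(66,5)$, $(49,5)$, $(64,5)$, $(84,7)$,
$(93,7)$.}
In the first case, if $F$ contains $z^2t^3$ then $\{x=y=0\}$ is
irreducible and (b) applies. The same holds in the second case if $F$
contains $z^2t^2$. In the third, if $F$ contains $y^3z^2$ then (a)
applies to $x,t,w$. Assume that these monomials are absent, and consider
the following data.
\[
\begin{array}{c|ccccccc}
N&37&39&66&49&64&84&93\\ \hline
\xi^m\eta&z^3w&z^3w&y^4t&z^3t&z^4t&y^4z&y^6z\\
\text{term of }F_0&yt^4&yt^3&z^3w&w^3&w^2&t^4&w^2\\
\text{its weight}&6&6&7&6&6&8&8\\
\de(\eta)&-1&0&0&0&0&0&0
\end{array}
\]
Suppose that $\xi^m\eta$ occurs in $F$. Every term not involving $\eta$
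of smaller weight than that shown is divisible by $\xi^m$, and we absorb
it into $\eta$. The term of $F_0$ shown occurs by quasismoothness. All
five coordinates then have $\de\le0$. By Lemma~\ref{lem:initial},
$\de\le0$ on $R(X)$, so $E\notin\Sigma$ by Lemma~\ref{lem:basic}(b).

By quasismoothness and hypothesis, $\xi^m\eta$ can be absent only in
families 84 and 93. The tangent monomial is then $y^5x$ or $y^7x$, and
$F_0$ again has weight 8 and contains the term shown. So $\de(x)=1$,
while the other four coordinates have $\de<0$. By
Lemma~\ref{lem:initial}, every form of positive degree with $\de\ge0$ is
divisible by $x$. Since $\HH$ is mobile, $E\notin\Sigma$.

\medskip
In the last three cases we show that, if neither test applies, $B$ is
not big.

\medskip\noindent
\emph{Case $(39,3)$.} Here $X_{18}\subset\PP(1,3,4,5,6)$ and
$F=y^4w+\cdots$. If $F$ contains $y^2z^3$, test (a) applies to $x,t,w$.
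Otherwise $F(0,y,z,0,w)=w(z^3+q(y^2,w))$, with $q$ a quadratic form.
This defines a line $\Lambda\ni P$ and an irreducible curve
$C\not\ni P$. They meet transversally at one point $O$, which is smooth
on $X$ and has $z\ne0$.

Let $T\subset Y$ be the transform of $\{t=\alpha xz\}$, with $\alpha$
general. It is smooth at $O$, and $x$ cuts on it the divisor
$\Lambda+C$, of class $B|_T$. We have $\Lambda C=1$,
$B\Lambda=\frac1{12}-\frac13$ and $BC=\frac16$. So on the normalisation
of $T$, we get $\Lambda^2=-\frac54$ and $C^2=-\frac56$. The intersection
matrix is negative definite, so $B|_T$ is not big.

\medskip\noindent
\emph{Case $(28,3)$.} Here $X_{15}\subset\PP(1,3,3,4,5)$, and we can
write
\[ F=z^4y+\alpha zt^3+\beta z^2tw
   +xz^2(\gamma t^2+\gamma'zw+\gamma''xzt)+G, \]
where $G$ contains $w^3$ and has degree at most 3 in $z,t,w$. If
$\alpha\ne0$, the curve $\{x=y=0\}$ is irreducible and (b) applies. If
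$\alpha=0\ne\beta$, the curve consists of the line $\{w=0\}$, of
$B$-degree $-\frac14=3B^3$, and one other component, which therefore has
$B$-degree zero. Again (b) applies.

If $\alpha=\beta=0$, quasismoothness along $\{x=y=w=0\}$ forces
$\gamma\ne0$. For general $\mu$, the closure of $\{x=1,\ y=\mu\}$ in
$\PP^3$ is a normal quartic surface $T$. Its section at infinity is
$2\Lambda+C$, where $\Lambda$ is the line $z=0$ and $C$ is a conic.
These meet only at $z=t=0$, with multiplicity 2, and $T$ is smooth there
because of the term $w^3$. From $1=2\Lambda^2+2$ we get $\Lambda^2<0$.
The chart of $Y$ over $P$ on which the section $x$ of $B$ does not
vanish has coordinates $x^3/z$, $t/(xz)$, $w/(x^2z)$, and
$C\setminus\Lambda$ maps into it. Thus for $s\in H^0(Y,mB)$ the function
$s/x^m$ on $T$ has poles only along $\Lambda$, so it is constant. Hence
$B$ is not big.

\medskip\noindent
\emph{Case $(52,4)$.} Here $X_{22}\subset\PP(1,2,4,5,11)$ and
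\[ F=w^2+z^5y+\alpha z^3t^2+\gamma xz^4t+G(x,y,z,t), \]
where $G$ has degree at most 4 in $z,t$. If $\alpha\ne0$, test (b)
applies. Otherwise $\gamma\ne0$, by quasismoothness along
$\{x=y=w=0\}$. The curves $\{x=1,\ y=\mu,\ \mu z+\gamma t=\kappa\}$ form
a covering family, and on each of them $w^2$ is a polynomial of degree
at most 4 in $z$. Their points at infinity therefore lie in the chart of
$Y$ with coordinates $x^4/z$, $t/(xz)$, $w/(x^3z^2)$. The section $x$ of
$B$ has no zero on the completed curves, so $B$ has degree zero on them
and is not big.
\end{proof}

\subsection{Singular points of general members}\label{subsec:general}

Now $X$ is general in one of the 62 families of Table~\ref{table}. Given
$v_i(P)$ and a coordinate $h\ne x$, let $\lambda(h)$ be the order of
$h|_S$ at $P$ for the weights $(l,r-l)$, divided by $\deg h$.

\begin{lemma}\label{lem:K3}
Choose valuations $v_i(P)\in\Sigma$, one at each of several distinct
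points. Suppose that $\{x=h=0\}\cap X$ is irreducible and that
$\lambda(h)\le i$ for each of them. Then, summing over the chosen
valuations,
\[ A^3>\sum\frac{i\,\lambda(h)}{r\,l(r-l)}. \]
\end{lemma}

\begin{proof}
Let $S'\to S$ be the weighted blowup $\frac1r(l,r-l)$ of each chosen
point. Its exceptional curves $\Gamma$ satisfy
$\Gamma^2=-r/(l(r-l))$. Put $D=A-\sum\frac ir\Gamma$ on $S'$.

Take $s$ as in Lemma~\ref{lem:basic}(b). As $\de_{v_i}(x)=0$, we may
divide by a power of $x$ and assume that $s|_S\ne0$. If $s$ has degree
$m$, its order along each $\Gamma$ is greater than $mi/r$. Hence $D$ is
big. The transform $C$ of $\{x=h=0\}$ has class proportional to
$A-\sum\frac{\lambda(h)}r\Gamma$, which is $D$ plus an effective
divisor. So $C$ is big and irreducible, hence also nef. Therefore
$DC>0$, which is the assertion.
\end{proof}

Let $\nu(i)$ be the least weight, for $v_i$, of a monomial in
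$\ze_1,\ze_2$ of degree congruent to 1 modulo $r$. Then
$\nu(i)\equiv i$ modulo $r$, and $\nu(i+r)=\nu(i)$. Call $i$
\emph{admissible} if $i\le\nu(i)$, and \emph{critical} if $i=\nu(i)$.
Thus $i$ is admissible exactly when $\de_{v_i}\ge0$ on all local
sections of $-K_X$ at $P$.

\begin{cor}\label{cor:abs}
If $i$ is admissible and $v_i(P)\in\Sigma$, then $i\in I(P)$.
\end{cor}

\begin{proof}
We have $\lambda(\ze_1)=l/b_1\le i$ and $\lambda(\ze_2)=(r-l)/b_2\le i$.
By Lemma~\ref{lem:K3},
\begin{equation}\label{eq:test}
i<rb_1(r-l)A^3\qquad\text{and}\qquad i<rb_2\,l\,A^3.
\end{equation}
By Kawamata's lemma $v_1(P)\in\Sigma$ too, so at a point not in the
table we need only consider $i=1$. We test \eqref{eq:test} at every
singular point of the 62 families. (For type $\tQ$ it reads $pc<2l$ and
$qc<2(r-l)$, where $p=\lfloor ia/r\rfloor$ and $q=\lfloor ib/r\rfloor$.)

Set aside the ten points of the table with $c=1$ and $a_2>1$, which lie
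in families 13, 24, 25, 29, 46, 47, 50, 62, 67 and 82. The remaining
solutions with $i\notin I(P)$ are as follows.
\[
\begin{array}{c|cccccccccc}
N&18&23&32&38&44&61&63&65&83&85\\ \hline
r&2&4&7&8&6&7&8&5&11&5\\
i&1&2&3&4&2,3&2&3&1&3&1\\
\text{term of }F_0&zw^2&tw^2&z^3w&t^2w&tw^2&tw^2&z^6t&zw^2&z^9&zt^3
\end{array}
\]
In each case $\eta=y$, the term shown gives $\lambda(y)=i$, and
\begin{equation}\label{eq:second}
i^2\ge r\,l(r-l)A^3.
\end{equation}
This contradicts Lemma~\ref{lem:K3} with $h=y$. (In family 18, $y$ is a
coordinate of degree 2 chosen to vanish at $P$. The curve $\{x=y=0\}$ is
then a general combination of $t^4,z^3t^2,z^2tw,zw^2$, so it is still
irreducible.)

At the ten points set aside we also have $\eta=y$, and
$\lambda(y)=\nu(i)$. The indices with $i<\nu(i)$ are exactly the
unstarred members of $I(P)$. The critical indices all satisfy
\eqref{eq:second}, and are therefore excluded, except for the starred
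index 2 in families 13 and 25.
\end{proof}

The same lemma gives conditional exclusions.

\begin{cor}\label{cor:cond}
The set $\Sigma$ does not contain any of the following:
\begin{itemize}
\item[(a)] the valuations $v_1$ at all the points of an entry $2\tQ_r$
or $3\tQ_r$;
\item[(b)] a starred $v_2(P)$ together with $v_1(P')$;
\item[(c)] $v_1$ at a point of type $\tE$ together with $v_1$ at another
point.
\end{itemize}
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:K3} with $h=\ze_1$, the coordinate of degree $a$.
In (c) the other point must be in the table, by
Corollary~\ref{cor:abs}. In every case $h$ is a local coordinate with
$\lambda(h)=i$ at each point involved. In (a) the sum is $2/(abr)$ or
$3/(abr)$, and in (b) it is $2/(acr)+1/(abc)$. Each of these equals
$A^3$. In (c), if the other point has index $e$, the sum is
$1/(abr)+1/(2abe)=A^3$. The only other possibilities are in families 7
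and 20, where $\frac12+\frac12>\frac23$ and
$\frac16+\frac1{12}>\frac{13}{60}$.
\end{proof}

It remains to show that $\Sigma$ contains nothing but admissible $v_i$.
The critical indices need a separate argument. Those in $I(P)$ are $i=1$
when $P$ has type $\frac1r(1,1,r-1)$, and $i=2$ when $a=1$ or
$N\in\{13,25\}$. In each case $v_i$ is the last exceptional divisor $G$
of a variety $Y$ as in Lemma~\ref{lem:nef}, and $G\simeq\PP(1,1,k)$.
Here $k=r-1$ if $i=1$, and $k=a(b-a)$ if $i=2$.

\begin{lemma}\label{lem:critical}
If $i\in I(P)$ is critical and $v_i\in\Sigma$, then no curve
$\Gamma\subset G$ is a centre on $Y$.
\end{lemma}

\begin{proof}
Otherwise $B^3>B\Gamma\ge1/k$, by Lemma~\ref{lem:basic}(d). The values
in Lemma~\ref{lem:nef} allow this only for type $\tQ$ with $i=a=c=1$,
that is, in families 2, 5 and 8. There $H_Y|_G$ has degree $n$, so
$\Gamma$ is defined by a linear form.

Let $V=\{u^2+uf+\eta g=0\}$ be the model of
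Proposition~\ref{prop:subst}(a), and let $\tau$ be its involution
$u\mapsto-u-f$. Since $R(Z)\subset R(V)\subset R(X)$, the model
$\Phi\circ\tau$ is also untwisted. The divisor $G$ maps isomorphically
to $\{\eta=u+f=0\}$. The restriction $f|_G$ is a general form of degree
$b+2$ on $\PP(1,1,b)$, so it is irreducible and does not vanish on
$\Gamma$. Thus $\tau$ takes $\Gamma$ to a curve in $\{\eta=u=0\}$ on
which $u+f$ is generically nonzero. The map $V\dashto X$, given by
$\xi=-g/(u+f)$, is defined at the general point of this curve and does
not contract it. So $\Phi\circ\tau$ has a curve of $X$ as a centre,
contrary to Theorem~\ref{thm:curves}.
\end{proof}

The first case of Step 2 below is Cheltsov's description of the centres
on a Kawamata divisor \cite[\S2]{Ch07}.

\begin{proof}[Proof of Theorem~\ref{thm:aux}]
By Theorem~\ref{thm:curves} and Proposition~\ref{prop:smooth}, every
centre on $X$ is a singular point. Fix one, $P$, and let $\theta$ be a
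local equation of $H$ in the coordinates $x,\ze_1,\ze_2$. We construct
successive terminal blowups $W\to X$ over $P$, toric in these
coordinates, with the following properties.
\begin{itemize}
\item[(1)] Every exceptional divisor is $v_i$ for some admissible
$i\in I(P)$, and lies in $\Sigma$.
\item[(2)] Every centre on $W$ over $P$ is either a singular point or a
curve $S_W\cap G$. In the latter case $G$ is an exceptional divisor of
noncritical index, on which $\theta/x^n$ is a nonzero constant.
\end{itemize}
We start with $W=X$. If a singular point over $P$ is a centre, let
$W'\to W$ be its Kawamata blowup. If not, any remaining centre
$\Lambda=S_W\cap G$ lies in the smooth locus, by Kawamata's lemma, and
we let $W'\to W$ be the blowup of $\Lambda$. Either way the new divisor
$G'$ lies in $\Sigma$. As $\Sigma$ is finite, it suffices to verify (1)
and (2) for $W'$.

\emph{Step 1: property (1).}
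For a Kawamata blowup, local sections of $-K_X$ have $\de\ge0$ on the
divisors of $W$ by admissibility. They are therefore sections of $-K_W$,
and these always lift to a Kawamata blowup. In particular
$\de_{G'}(x)\ge0$, with equality because $(X,S)$ is canonical. A toric
valuation centred at $P$ with $\de(x)=0$ is some $v_i$, and we have just
seen that $i$ is admissible. For the blowup of $\Lambda$, if $G$ is
$v_j$ then $G'$ is $v_{j+r}$, and $j+r\le\nu(j)$ because $j$ is not
critical. In both cases Corollary~\ref{cor:abs} gives (1).

\emph{Step 2: no smooth point of $W'$ on $G'$ is a centre, and if a
curve $\Gamma\subset G'$ is a centre then $H_{W'}|_{G'}=n\Gamma$.}
For a Kawamata blowup, $G'\simeq\PP(1,p,q)$ with $p,q$ coprime, and
$H_{W'}|_{G'}$ has degree $n$. The statement about curves follows. The
curves of degree $pq$ through a given smooth point have no common
component, and have intersection number $n$ with $H_{W'}$. So the
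multiplicity of $H_{W'}$ at that point is at most $n$.

For the blowup of $\Lambda$, the divisor of $\theta/x^n$ is
$H_W-nS_W$, so (2) gives $H_W|_G=n\Lambda$. Since
$\mult_\Lambda H_W=n$, the divisor $H_{W'}$ is disjoint from the
transform of $G$, which cuts a section of the ruled surface $G'$. Hence
$H_{W'}$ contains no fibre of $G'$. It has degree $n$ on the fibres, and
both statements follow.

\emph{Step 3: property (2).}
Only centres contained in $G'$ need attention. By Step 2, we may suppose
that the centre is a curve $\Gamma$ with $H_{W'}|_{G'}=n\Gamma$. Let
$G'$ be $v_i$. By Lemma~\ref{lem:critical}, $i$ is not critical. Let
$\theta_0$ be the part of $\theta$ of least weight. The function
$\theta_0/x^n$ on $G'$ has divisor $n(\Gamma-S_{W'}\cap G')$. The class
group of $G'$ is torsion free, so $\theta_0/x^n=\psi^n$ for a rational
function $\psi$ on $G'$. As $(x\psi)^n=\theta_0$ is a polynomial in
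$x,\ze_1,\ze_2$, so is $x\psi$. Its monomials have weight $i$ and degree
congruent to 1 modulo $r$. Since $i<\nu(i)$, the only such monomial is
$x$. Thus $\psi$ is constant and $\Gamma=S_{W'}\cap G'$, as required.
\end{proof}

\section{Birational classification of canonical Fano
3-folds}\label{sec:class}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Clearly (a) implies (b), and (b) implies (c) by
Proposition~\ref{prop:exist}. Assume (c). Then $X$ is superrigid, so
every model is untwisted, by Lemma~\ref{lem:basic}. By
Theorem~\ref{thm:curves}, Proposition~\ref{prop:smooth} and
Theorem~\ref{thm:sing33}, there is no centre on $X$. Hence
$\Sigma(Z)=\emptyset$, and $\Phi$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
We may assume that $Z$ is untwisted, with $\Sigma\ne\emptyset$. By
Kawamata's lemma, $\Sigma$ contains $v_1(P)$ whenever it contains some
$v_i(P)$. Theorem~\ref{thm:aux} and Corollary~\ref{cor:cond} then leave
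four possibilities. In each we compute $R(Z)$ from
Lemma~\ref{lem:basic}(a).

\medskip\noindent
\emph{(i) $\Sigma$ lies over one point $P$ and involves no starred
index.}
For type $\tE$, Proposition~\ref{prop:ell} gives $Z$. Otherwise let $i$
be the largest index that occurs. For every unstarred $j\in I(P)$ with
$j\le i$ we have $\de_{v_j}(\eta)\ge1$, so $\de_{v_j}\ge0$ on the
generators \eqref{eq:gens}. Hence $R(Z)=\{\de_{v_i}\ge0\}$, and $Z$ is
the hypersurface of \ref{emp:apply}.

\medskip\noindent
\emph{(ii) $N\in\{4,9,17,27\}$, and $\Sigma$ consists of $v_1$ at two of
the three points.}
Proposition~\ref{prop:subst}(a) at the first point gives
$V_{4r}\subset\PP(1,a,b,r,2r)$. The map $X\dashto V$ is an isomorphism
near the second point, where $\eta\ne0$. This is again a point of type
$\tQ$ on $V$, now with $c=2r$. A second application gives
$Z_{6r}\subset\PP(1,a,b,2r,3r)$.

\medskip\noindent
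\emph{(iii) $P$ has a starred index, and $\Sigma$ consists of $v_1(P)$,
exactly one of $v_2(P)$ and $v_1(P')$, and possibly $v_3(P)$ if
$N=25$.}
Let $V$ be the model given by (i) for the unstarred indices at $P$, and
write $x,\eta,\ze_1',\ze_2',\xi'$ for the generators \eqref{eq:gens}.
Their degrees are $1,c,a',r',2r'$, with $r'=a'+c$. Here $a'=a$, unless
$v_3$ occurs, in which case $a'=4$. On the edge
$\{x=\eta=\ze_1'=0\}$ the equation of $V$ is $\xi'(\xi'+\ze_2'^2)$. So
$V$ has two quasismooth points of index $r'$ there, both of type $\tQ$.

Consider the monomial valuation of $\CC(x,\eta,\ze_1',\ze_2')$ with
values $0,0,0,-1$ on these variables. The Kawamata blowups of the two
points give two extensions of it to the fraction field of $R(V)$. As the
field extension is quadratic, there are no others. Both $\de_{v_1(P')}$
and $\de_{v_2(P)}$ restrict to this monomial valuation. For the former,
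$x,\eta,\ze_1$ are the local coordinates at $P'$. For the latter,
$F_0=\xi\ze_2^2$, so $\eta$ has initial form $-\ze_2^2/\xi$. Hence $Z$
is obtained by applying Proposition~\ref{prop:subst}(a) at one of the
two points, and $Z=Z_{6r'}\subset\PP(1,a',c,2r',3r')$.

\medskip\noindent
\emph{(iv) $N\in\{47,62\}$, and both singular points are centres.}
Apply (i) at the point of index 8 or 7, where $\eta=z$. The result $V$
has the weights of family 62 or 82, and is isomorphic to $X$ near the
point of index 5. Its equation contains the square of the coordinate of
largest degree, which has weight 6 at that point. As in \ref{emp:apply},
Proposition~\ref{prop:subst}(b) applies there with $i=1$. It gives $Z$,
with the weights of family 71 or 88 respectively.

\medskip
There are finitely many possible sets $\Sigma$, so there are finitely
many $Z$. Conversely, by \S\ref{sec:constr}, each construction in
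(i)--(iv) produces a model. Its anticanonical ring is a proper subring
of $R(X)$, so it is not isomorphic to $X$. Reading off the degrees of
the generators gives the column $N'$ of Table~\ref{table}.
\end{proof}

\end{document}
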